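# Sampling star-shaped bodies from Brunn–Minkowski alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Dadush and Vempala proved that the ball walk mixes in polynomial time on a star-shaped body with a large kernel. The hard part is an isoperimetric inequality, which they obtain by cutting the body into thin, nearly convex pieces. We prove that inequality, with a better constant, by one application of the Brunn–Minkowski inequality. We then derive the full mixing theorem without quoting any result on convex isoperimetry or Markov chains. The same method shows that, up to a constant factor, the diameter of the body can be replaced by the radius of its kernel.

## 1. Introduction

Write $|X|$ for volume in $\mathbb R^n$ and $B$ for the closed unit ball. The *kernel* of a compact set $S$ is
$$\ker S=\{y\in S:\ [x,y]\subseteq S\text{ for all }x\in S\}.$$
It is compact. It is also convex: if $y,y'\in\ker S$ and $x\in S$, then $y'$ sees all of $[x,y]$, so the triangle $xyy'$ lies in $S$.

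Throughout, $S$ is compact with diameter $D$ and uniform probability measure $\pi$. The set $K$ is $\ker S$, or any compact convex subset of it, and
$$|K|\ge\eta|S|>0 .$$

The *ball walk* with step $\delta$ proposes a uniform point of $B_x=x+\delta B$ from the current point $x$. It moves there if that point lies in $S$, and otherwise stays at $x$. Let $\sigma_m$ be its law after $m$ steps. The main result of Chandrasekaran, Dadush and Vempala [CDV, Theorem 3] is the following.

**Theorem 1 (mixing).** *Suppose $K$ contains a unit ball. Let $0<\varepsilon\le1$, $\sigma_0\le M\pi$ and $\delta=\varepsilon/(8M\sqrt n)$. Then $d_{TV}(\sigma_m,\pi)<\varepsilon$ whenever*
$$m\ \ge\ 2^{20}\,\frac{n^2D^2M^2}{\eta^2\varepsilon^2}\,\ln\frac{2M}{\varepsilon}.$$

Call a measurable partition $(S_1,S_2,S_3)$ of $S$ *$d$-separated* if $\|x-y\|\ge d>0$ for all $x\in S_1$ and $y\in S_2$. Theorem 1 rests on an isoperimetric inequality.

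**Theorem 2 (isoperimetry).** *Every $d$-separated partition of $S$ satisfies*
$$|S_3|\ \ge\ \ln2\cdot\frac dD\,\min\Big\{|S_1|,|S_2|,\frac{|K|}2\Big\}\ \ge\ \ln 2\cdot\frac{\eta d}{D}\,\min\{|S_1|,|S_2|\}.$$

**The normalization.** The printed statement of [CDV, Theorem 3] omits the unit ball. Some such hypothesis is necessary: on a tiny ball the statement would claim mixing in one step, although nearly every proposal is rejected. We put the ball in the kernel, as [CDV, Theorem 4] does. In places [CDV] says only that the ball lies in $S$. However, its Corollary 15 uses $\operatorname{area}(\partial S)\le n|S|$, which fails for a unit disc with many thin spikes and holds when the ball is in the kernel. So our hypothesis is the one the original proof uses.

### Previous work

In [CDV], Theorem 1 is proved with constant $2^{29}$, and the last bound in Theorem 2 with $1/4$ in place of $\ln2$. The isoperimetric proof has three stages.

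1. Repeated equipartition by hyperplanes, together with Grünbaum's theorem, cuts $S$ into pieces that lie in thin cylinders.
2. The pieces that reach deep into the kernel are shown to be nearly convex.
3. The isoperimetric inequality for convex bodies, proved in [LS] by localization, is transferred to these pieces, and the errors are controlled by a case analysis.

The mixing bound then follows from estimates adapted from [KLS] and a quoted conductance theorem of [LS].

I know of no other proof of either theorem. Vempala and Wibisono [VW] recently obtained a better dependence on $\varepsilon$ for a different algorithm. For star-shaped bodies they take the required isoperimetry from [CDV].

### What is new

The main contribution is Section 2, which replaces all three stages by one observation. Cut one side of the partition down to volume at most $|K|/2$, using a convex set that contains $K$. Then average it slightly with $K$. Its volume grows, and the added volume can only lie in $S_3$.

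Deriving isoperimetry from Minkowski averages is an idea of Bobkov [Bo] for log-concave measures; see also Barthe [Ba]. Fernandez [F] uses related volume growth in convex bodies. In a star-shaped body one can only average with $K$, and this guarantees growth only for sets smaller than $K$. The convex cutoff removes that obstacle.

Section 3 follows the standard plan of [LS, KLS, CDV] in a shortened form, with every step proved. It treats the walk exactly as defined, without the laziness assumed in [LS]. The quantity used for this is akin to Montenegro's modified conductance [Mo].

**Sections 2 and 3 are the entire proof of the main theorem.** Section 4 is a supplement. It recovers the other two principal results of [CDV] and proves the new kernel-radius inequality.

Apart from basic real analysis, the main proof uses only the Brunn–Minkowski inequality [G]. For measurable $X,Y,Z\subseteq\mathbb R^n$ and $0<t<1$,
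$$(1-t)X+tY\subseteq Z\quad\Longrightarrow\quad |Z|\ge|X|^{1-t}|Y|^t. \tag{BM}$$
No convexity is required.

## 2. Proof of Theorem 2

We may assume $|S_1|,|S_2|>0$, so that $d\le D$. By symmetry, assume $|S_1\cap K|\le|K|/2$. Put $v=\min\{|S_1|,|K|/2\}$.

As $\lambda$ grows from $0$, the volume of $S_1\cap(K+\lambda B)$ grows continuously from $|S_1\cap K|\le v$ to $|S_1|\ge v$. So there is a convex set $C=K+\lambda B$ for which $A=S_1\cap C$ has volume exactly $v$.

Let $0<t<d/D$, $x\in A$ and $y\in K$. The point $(1-t)x+ty$

- lies in $S$, because $y\in\ker S$;
- lies in $C$, because $C$ is convex;
- does not lie in $S_2$, because it is within $tD<d$ of $x$.

Hence $(1-t)A+tK\subseteq A\cup S_3$. By (BM),
$$v+|S_3|\ \ge\ v\,(|K|/v)^t\ \ge\ v+tv\ln(|K|/v).$$
Letting $t\to d/D$ gives
$$|S_3|\ \ge\ \frac dD\,v\ln\frac{|K|}v. \tag{1}$$
Since $|K|/v\ge2$, this proves the first inequality. The second follows from $|K|/2\ge\eta|S|/2\ge\eta\min\{|S_1|,|S_2|\}$. ∎

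## 3. Proof of Theorem 1

One estimate controls both the rejection probability and the overlap of nearby balls.

**Lemma 3.** *Let $X$ be compact with $\rho B\subseteq\ker X$. Let $U$ be a rotation-invariant random vector with $\|U\|\le r$. Then*
$$\mathbb E\,|X\setminus(X+U)|\le\frac{r\sqrt n}{2\rho}\,|X|.$$

*Proof.* For $h>0$, the kernel property gives $X+hB\subseteq(1+h/\rho)X$. The function $\psi(x)=(1-\operatorname{dist}(x,X)/h)_+$ is $1/h$-Lipschitz. Its gradient vanishes almost everywhere outside $(X+hB)\setminus X$.

Integrate along lines parallel to $U$, and use $\mathbb E\langle U,w\rangle^2\le r^2\|w\|^2/n$. This gives
$$\mathbb E\int|\psi(x-U)-\psi(x)|\,dx\ \le\ \mathbb E\int|\langle U,\nabla\psi\rangle|\ \le\ \frac r{\sqrt n}\cdot\frac{(1+h/\rho)^n-1}{h}\,|X|.$$
As $h\to0$ we have $\psi\to\mathbf 1_X$ in $L^1$. So the left side tends to $2\,\mathbb E|X\setminus(X+U)|$, and the right side tends to $r\sqrt n\,|X|/\rho$. ∎

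Translate so that $B\subseteq K$. Write $\sigma g=\int g\,d\sigma$, and let $Pg(x)$ be the expected value of $g$ after one step from $x$. Then $\sigma_{m+1}g=\sigma_m(Pg)$. Also $\pi(Pg)=\pi g$, because proposals are symmetric. Put
$$s=\delta\sqrt n=\frac{\varepsilon}{8M}\le\frac18,\qquad \phi=\frac{\eta s}{33nD},\qquad z(a)=\big(\min\{a,1-a\}-s\big)_+ .$$

### Step 1. Discard the points where most proposals fail

For a set $X$ let $\ell_X(x)=|X\cap B_x|/|B_x|$, a continuous function of $x$. Define the compact sets
$$G=\{x\in S:\ell_S(x)\ge\tfrac12\},\qquad L=\{y\in K:\ell_K(y)\ge\tfrac12\}\subseteq G .$$
Lemma 3, with $U$ uniform in $\delta B$, gives $\int_X(1-\ell_X)\le s|X|/2$ for $X=S$ and for $X=K$. By Markov's inequality,
$$|G|\ge(1-s)|S|,\qquad |L|\ge(1-s)|K|\ge\tfrac78\eta|G|.$$

Let $x\in G$, $y\in L$ and $w=(1-t)x+ty$ with $0<t<1$. Then $w\in S$ and
$$(1-t)(S\cap B_x)+t(K\cap B_y)\subseteq S\cap B_w .$$
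By (BM), $\ell_S(w)\ge\frac12$, so $w\in G$. Thus $L\subseteq\ker G$.

Apply Theorem 2 to $G$ and its kernel. Since $\frac78\ln2>\frac12$, every $d$-separated partition of $G$ satisfies
$$\pi(G_3)\ \ge\ \frac{\eta d}{2D}\min\{\pi(G_1),\pi(G_2)\}. \tag{2}$$

### Step 2. One step blurs every test function

Let $g:S\to[0,1]$ be measurable with mean $a=\pi g$. Put $f=Pg$ and $q=\min\{f,1-f\}$. We claim that
$$\pi q\ \ge\ \phi\,z(a). \tag{3}$$

Let $u,v\in G$. Lemma 3, with $X=\delta B$ and $U$ uniform on the sphere of radius $\|u-v\|$, gives
$$|B_u\setminus B_v|\le\frac{\|u-v\|\sqrt n}{2\delta}\,|B_u|.$$
The one-step laws from $u$ and $v$ have a common part of mass $|S\cap B_u\cap B_v|/|B_u|$. Since $\ell_S(u)\ge\frac12$, it follows that
$$|f(u)-f(v)|\ \le\ 1-\frac{|S\cap B_u\cap B_v|}{|B_u|}\ \le\ \frac12+\frac{\|u-v\|\sqrt n}{2\delta}.$$
Therefore the partition
$$G_1=G\cap\{f\le\tfrac18\},\qquad G_2=G\cap\{f\ge\tfrac78\},\qquad G_3=G\cap\{q>\tfrac18\}$$
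is $d$-separated with $d=\delta/(2\sqrt n)=s/(2n)$. Moreover $\pi(G_3)\le8\,\pi q$.

Pointwise on $S$,
$$f\le\mathbf 1_{G_2}+\mathbf 1_{S\setminus G}+7q,\qquad 1-f\le\mathbf 1_{G_1}+\mathbf 1_{S\setminus G}+7q .$$
Integrating these and applying (2), we get
$$\min\{a,1-a\}-s\ \le\ \min\{\pi(G_1),\pi(G_2)\}+7\,\pi q\ \le\ \Big(\frac{32nD}{\eta s}+7\Big)\pi q\ \le\ \frac{\pi q}\phi .$$
The last step uses $D\ge1$ and $s\le\frac18$. This proves (3).

### Step 3. Iterate

We show by induction on $m$, following the scheme of [LS], that every measurable $g:S\to[0,1]$ with mean $a$ satisfies
$$\sigma_mg-a\ \le\ Ms+M\,(1-\phi^2/8)^m\sqrt{z(a)} . \tag{4}$$

For $m=0$, the left side is at most $\min\{Ma,1-a\}\le Ms+Mz(a)$, and $z(a)\le\sqrt{z(a)}$.

Assume (4) for $m$, and take $f,q$ as in Step 2. By (3) there is $c\in[0,1]$ with $c\,\pi q=\phi z(a)$. The functions $g_\pm=f\pm cq$ take values in $[0,1]$ and have means $a_\pm=a\pm\phi z(a)$. Their average is $f$, so
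$$\sigma_{m+1}g-a=\tfrac12(\sigma_mg_+-a_+)+\tfrac12(\sigma_mg_--a_-).$$
By the definition of $z$, one of $z(a_+),z(a_-)$ equals $(1-\phi)z(a)$, and the other is at most $(1+\phi)z(a)$. Apply (4) to $g_+$ and $g_-$, and use
$$\tfrac12\big(\sqrt{1-\phi}+\sqrt{1+\phi}\big)\le1-\phi^2/8 .$$
This gives (4) for $m+1$.

Finally, let $g$ range over indicator functions. Then (4) gives
$$d_{TV}(\sigma_m,\pi)\le\varepsilon/8+Me^{-m\phi^2/8}.$$
This is less than $\varepsilon$ once $m\ge8\phi^{-2}\ln(2M/\varepsilon)$. Since $\phi=\eta\varepsilon/(264\,nDM)$ and $8\cdot264^2<2^{20}$, Theorem 1 follows. ∎

## 4. Supplement: the companion results

Nothing in this section is needed for Theorems 1 and 2. In the next two proofs we divide all volumes by $|K|$. This preserves (BM) and makes $|K|=1$ and $|S|\le1/\eta$.

### 4.1 The second-moment inequality

Theorem 2 of [CDV] says that either $|S_3|\ge\eta|S|/4$, or the following bound holds with $16$ in place of $12$. The first alternative is unnecessary.

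**Theorem 4.** *Let $V=\int\|x-\mu\|^2\,d\pi(x)$, where $\mu$ is the centroid of $S$. Every $d$-separated partition of $S$ satisfies*
$$|S_3|\ge\frac{\eta^{3/2}d}{12\sqrt V}\min\{|S_1|,|S_2|\}.$$

*Proof.* Take $\mu=0$. Put $r=3\sqrt{V/\eta}$ and $\tau(R)=|S\setminus RB|$. Markov's inequality gives $\tau(r)\le\frac19$, so $|K\cap rB|\ge\frac89$.

We bound the tail as in Borell's lemma [Br]. For $R>r$ and $1-t=2r/(R+r)$, the triangle inequality gives
$$(1-t)(S\setminus RB)+t(K\cap rB)\subseteq S\setminus rB .$$
So $\tau(R)^{1-t}(\frac89)^t\le\frac19$ by (BM). Hence $\tau(R)\le\frac89\cdot8^{-(R+r)/(2r)}$ for all $R\ge r$.

Let $p=\min\{|S_1|,|S_2|,\frac12\}$, which we may assume is positive. Let $R=r\log_2(1/p)\ge r$. Then
$$\tau(R)\le\tfrac{\sqrt8}9\,p^{3/2}\le\tfrac29\,p .$$
Apply (1) to $S\cap RB$ and $K\cap RB$, and write $k=|K\cap RB|\ge\frac89$. We obtain
$$|S_3|\ge\frac d{2R}\,v\ln\frac kv\qquad\text{for some }v\in[\tfrac79p,\tfrac k2].$$
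The function $v\ln(k/v)$ is concave. At the left endpoint it is at least $\frac79p\ln(1/p)$. At the right endpoint it is at least $\frac49\ln2>\frac7{9e}\ge\frac79p\ln(1/p)$. Therefore
$$|S_3|\ \ge\ \frac d{2R}\cdot\frac79\,p\ln\frac1p\ =\ \frac{7\ln2}{18}\cdot\frac{dp}r\ \ge\ \frac{dp}{4r}.$$
Finally, $p\ge\eta\min\{|S_1|,|S_2|\}$. ∎

### 4.2 The radius of the kernel suffices

**Theorem 5.** *If $K\subseteq rB$ and $d\le r$, then every $d$-separated partition of $S$ satisfies*
$$|S_3|\ge\frac{\eta d}{80\,r}\min\{|S_1|,|S_2|\}.$$

*Proof.* Let $N=\lceil3r/d\rceil\le4r/d$ and $h=r/N$. For integers $j\ge N$ define the shells
$$W_j=\{x:\ jh-r\le\|x\|\le jh+r\},$$
so that $W_N=2rB$. Almost every point lies in at most $2N$ shells. Every point outside $W_N$ lies in at least $2N$ shells. Let $a_j,c_j,w_j$ be the volumes of $S_1,S_3,S$ inside $W_j$.

For $j>N$, $x\in W_j$ and $y\in K$, the point $(1-\frac1j)x+\frac1jy$ lies in $W_{j-1}$. Its distance from $x$ is at most $h+2r/j<3h\le d$. So (BM) gives
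$$a_j^{1-1/j}\le a_{j-1}+c_{j-1},\qquad w_j^{1-1/j}\le w_{j-1}. \tag{5}$$

Put $\beta=4N|S_3|$. If $\beta\ge\frac12$, then $|S_3|\ge\eta|S|\,d/(32r)$ and we are done. So assume $\beta<\frac12$.

By symmetry, assume $|S_1\cap W_N|\le|S_2\cap W_N|$. Theorem 2 for $S\cap W_N$ gives
$$\min\{a_N,\tfrac12\}\le\frac{4r}{d\ln2}\,|S_3|\le\frac\beta2 .$$
Thus $a_N\le\beta/2$. Also $\sum_jc_j\le2N|S_3|=\beta/2$. Since $x\le x^{1-1/j}$ on $[0,1]$, induction with (5) gives
$$a_j\le a_N+c_N+\dots+c_{j-1}\le\beta<\tfrac12 .$$

Since $\sum_jw_j\le2N/\eta$, some index $J\le5N/\eta$ has $w_J\le\frac12$. By (5), the sequence $w_j^{1/j}$ is nonincreasing. It follows that $a_j^{1/j}\le2^{-1/J}$ for every $j$: use $a_j\le w_j$ when $j\ge J$, and $a_j\le\frac12$ when $j<J$.

Now (5) gives $2^{1/J}a_j\le a_{j-1}+c_{j-1}$. Summing over $j>N$ yields $(2^{1/J}-1)\sum_{j>N}a_j\le\beta$. Therefore
$$|S_1|\ \le\ a_N+\frac1{2N}\sum_{j>N}a_j\ \le\ \frac\beta2+\frac{J\beta}{2N\ln2}\ \le\ \frac{5\beta}\eta\ \le\ \frac{80\,r}{\eta d}\,|S_3| .\qquad∎$$

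This gives the sampler of [CDV, Theorem 4]. Here $O^*$ hides factors polylogarithmic in $n$, $D$, $1/\eta$ and $1/\varepsilon$.

**Corollary 6.** *Suppose we are given membership oracles for $S$ and $K=\ker S$, the bounds $D$ and $\eta$, and the centre of a unit ball in $K$. Then points within total variation distance $\varepsilon$ of $\pi$ can be produced with amortized $O^*(n^3/(\eta^4\varepsilon^2))$ oracle calls each.*

*Proof.* As in [CDV], we use known algorithms for the convex body $K$. Let $Y$ be uniform on $K$.

- A one-time polynomial preprocessing finds, with failure probability at most $\varepsilon/4$, affine coordinates in which $B\subseteq K$ and $\mathbb E\|Y\|^2=O^*(n)$ [KLS, LV].
- In such coordinates, each sample within total variation distance $\varepsilon/4$ of $Y$ costs $O^*(n^3)$ calls [CV, Theorem 1.2].

Choose $1\le r=O^*(\sqrt n)$ with $r^2\ge8\,\mathbb E\|Y\|^2$, so that $|K\setminus rB|\le|K|/8$. In Step 1 of Section 3, the convex set $\ker G\cap rB$ then has volume at least
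$$|L|-|K|/8\ge\tfrac34\eta|G|.$$
By Theorem 5, inequality (2) holds for $d\le1$ with $54r$ in place of $D$. Steps 2 and 3 are unchanged, so Theorem 1 also holds with $54r$ in place of $D$.

The law of $Y$ is at most $\pi/\eta$. Taking $M=1/\eta$ and accuracy $\varepsilon/2$, the walk started from $Y$ needs $O^*(n^3/(\eta^4\varepsilon^2))$ steps. The preprocessing and the approximate start each add at most $\varepsilon/4$ to the error. ∎
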